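\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A short proof of quantitative uniqueness for powers of the Laplacian with singular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Nagayasu and Wang proved a three-sphere inequality, a bound on the vanishing order and a doubling inequality for $\Delta^l$ with singular lower order terms of order up to $[3l/2]$. We give a short, self-contained proof of all three results. It uses one Carleman estimate, with no derivatives on its left side, and no iteration over scales. The resulting bound on the vanishing order is logarithmic in the growth ratio of the solution, which is optimal.
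\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open and connected, with $0\in\Omega$. Fix an integer $l\ge1$ and numbers $K_0>0$ and $0<\epsilon<1/2$. We consider solutions of
\begin{equation}\label{ineq}
|\Delta^l u|\le K_0\sum_{|\alpha|\le l-1}|x|^{-2l+|\alpha|}|D^\alpha u|
+K_0\sum_{|\alpha|=l}^{[3l/2]}|x|^{-2l+|\alpha|+\epsilon}|D^\alpha u|,
\end{equation}
where $[\,\cdot\,]$ is the integer part. Unique continuation from open sets, with derivatives up to order $[3l/2]$, goes back to Protter \cite{Pr}. Strong unique continuation was established by Colombini and Grammatico \cite{CG} with derivatives up to order $l$, and by Lin \cite{Lin} for \eqref{ineq}. Lin, Nagayasu and Wang \cite{LNW} made Lin's theorem quantitative, and their results are the ones reproved here.

The proof in \cite{LNW} follows a scheme of Lin, Nakamura and Wang \cite{LNkW}. It takes two Carleman estimates from \cite{Lin}, each controlling all derivatives up to order $2l$. The first gives a three-sphere inequality. The second has the weight $|x|^{-m}$, and absorbs the right side of \eqref{ineq} only in a ball that shrinks as $m$ grows. To reach that ball, the three-sphere inequality is iterated, and the growth of its constants has to be balanced against $m$.

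For bounded coefficients there is a more direct route. Bakri \cite{Ba} obtained doubling inequalities from a Carleman estimate with an additional term adapted to the inner radius. This idea was carried over to $\Delta^2$ in \cite{Zhu,MRV} and to $\Delta^3$ in \cite{MRSV}; see also \cite{TWZ} for a frequency function approach to $\Delta^2+V$. These Carleman estimates lose a power of $|x|$ near the origin, so they do not absorb the first sum in \eqref{ineq}. Koch and Tataru \cite{KT} avoid such a loss for second order operators by combining convexity of the weight with the gaps in the spectrum of the sphere. Koch, Lin and Wang \cite{KLW} used this method to prove doubling inequalities for the Lam\'e system. For strong unique continuation for products of second order operators, see Colombini and Koch \cite{CK}. We know of no proof of the results of \cite{LNW} in their full generality other than the original one.

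Our proof rests on two simplifications. First, the single weight $|x|^{-m}\exp(m|x|^{\epsilon/l})$ handles both sums in \eqref{ineq} in a ball independent of $m$. This removes the second Carleman estimate and the iteration. Second, the interior estimate for solutions, which is needed for the cut-off errors in any case, remains true with this weight inserted, at the cost of a factor $m$ per derivative. The Carleman estimate therefore has to control only the function itself, and it reduces to one integration by parts on the line. All three theorems are then read off from one inequality, \eqref{main} below.

The individual tools are not new. Weights of this form are due to H\"ormander \cite{H1}. The alternative between a spectral gap and convexity is the idea of \cite{KT}, and the reduction to first order factors is as in \cite[Section~3]{KLW}. Lemma~\ref{lem:int} is a weighted form of a classical interior estimate, cf.\ \cite[Section~17.1]{H2}. The choice of $m$ in Section~\ref{sec3} follows \cite{Ba,MRV}. No result of these works is assumed below.

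Here are the statements. We write $B_r=\{|x|<r\}$.

\begin{theorem}\label{thm1}
Let $B_{R_0'}\subset\Omega$. There is $\tilde R_0\in(0,e^{-1})$, depending only on $n,l,\epsilon,K_0$ and $\max\{R_0',1\}$, with the following property. If $u\in H^{2l}(B_{R_0'})$ satisfies \eqref{ineq} in $B_{R_0'}$, $0<r_1<r_2<r_3\le R_0'$ and $r_2/r_3<\tilde R_0$, then
\begin{equation}\label{three}
\int_{B_{r_2}}|u|^2dx\le\frac{r_3}{r_2}
\Big(\int_{B_{r_1}}|u|^2dx\Big)^{\tau}
\Big(\int_{B_{r_3}}|u|^2dx\Big)^{1-\tau},
\end{equation}
where $\tau=1/(2+\log(r_2/r_1))$.
\end{theorem}

\begin{remark}
This also gives the inequality with the explicit constants of \cite[Remark~1.1]{LNW}. Put $d=\log(r_2/r_1)$ and $L=\log(r_3/r_2)>1$. The exponent there is $B/(A+B)$, with $A=(d+1)(2L+d+1)$ and $B=2L-1$, and the multiplicative constant is at least $e^B$. We have $e^B>r_3/r_2$ and $B/(A+B)<\tau$, and lowering $\tau$ only weakens \eqref{three}.
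\end{remark}

In the next two theorems $R_*\le1/64$ and $m_0$ are the constants of Lemma~\ref{lem:main}, which depend only on $n,l,\epsilon,K_0$. We take $R_2=\sqrt{R_*}$, decreased if necessary so that $\overline{B_{R_2^2}}\subset\Omega$, and we put $R_3=R_2^2/64$. Neither radius depends on $u$.

\begin{theorem}\label{thm2}
Let $u\in H^{2l}_{loc}(\Omega)$ satisfy \eqref{ineq}, $u\not\equiv0$. Then
\[
Q=\|u\|_{L^2(B_{R_2^2})}\big/\|u\|_{L^2(B_{R_2^4})}
\]
is finite, and there is $m_1\le 2m_0+2\log_2Q$, determined by $m_0$ and $Q$, such that
\begin{equation}\label{order}
\int_{B_r}|u|^2dx\ge\Big(\frac r{R_2^2}\Big)^{m_1}\int_{B_{R_2^2}}|u|^2dx,
\qquad 0<r\le R_3.
\end{equation}
In particular, $\liminf_{r\to0}r^{-m_1}\int_{B_r}|u|^2dx>0$.
\end{theorem}

\begin{theorem}\label{thm3}
With $u$ and $m_1$ as in Theorem~\ref{thm2},
\begin{equation}\label{double}
\int_{B_{2r}}|u|^2dx\le4\cdot32^{m_1}\int_{B_r}|u|^2dx,\qquad 0<r\le R_3.
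\end{equation}
\end{theorem}

The growth of $m_1$ like $\log Q$ cannot be improved. Indeed, $u=\operatorname{Re}(x_1+ix_2)^k$ has $Q=R_2^{-(2k+n)}$ and requires $m_1\ge2k+n$.

Section~\ref{sec2} contains the main inequality and the proof of Theorem~\ref{thm1}. The other two theorems are deduced in Section~\ref{sec3}.

\section{The three-sphere inequality}\label{sec2}

The letter $C$ denotes constants depending only on $n,l,\epsilon,K_0$. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_{a,b}$ for the $L^2$ norm on $\{a<|x|<b\}$, and $\nabla^ju$ for the tensor of all derivatives $\partial_{i_1}\cdots\partial_{i_j}u$. For $m\ge1$ let
\[
w(r)=r^{-m}\exp(mr^\eta),\qquad \eta=\epsilon/l<1/2.
\]
Inside a norm, $w$ means $w(|x|)$. Since $-rw'/w=m(1-\eta r^\eta)$ lies between $m/2$ and $m$ for $r\le1$,
\begin{equation}\label{ratio}
(b/a)^{m/2}\le w(a)/w(b)\le(b/a)^m,\qquad 0<a\le b\le1.
\end{equation}

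We start with the Carleman estimate. Its two terms correspond to the two sums in \eqref{ineq}.

\begin{lemma}\label{lem:car}
Let $m\ge8l+2n$ and $m-n/2\in\mathbb Z+1/2$. If $v\in H^{2l}(\mathbb R^n)$ has compact support in $B_1\setminus\{0\}$, then
\[
m^l\|wv\|+m^{3l/2}\big\||x|^{\epsilon/2}wv\big\|\le C\big\||x|^{2l}w\Delta^lv\big\|.
\]
\end{lemma}

\begin{proof}
By density we may take $v$ smooth. Write $x=e^t\omega$ with $|\omega|=1$, and expand $v$ in an orthonormal basis of spherical harmonics. On the coefficient $f\in C_0^\infty(-\infty,0)$ of a harmonic of degree $k$, the Laplacian acts as $e^{-2t}(\partial_t+k+n-2)(\partial_t-k)$. Hence $|x|^{2l}\Delta^l$ acts as $P_-P_+$, where
\[
P_-=\prod_{j=0}^{l-1}(\partial_t-2j+k+n-2),\qquad
P_+=\prod_{j=0}^{l-1}(\partial_t-2j-k).
\]
Also $w^2dx=e^{2\varphi}dt\,d\omega$ with $\varphi(t)=(n/2-m)t+me^{\eta t}$. By Parseval's identity it suffices to prove, uniformly in $k$ and with norms in $L^2(dt)$, that
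\begin{equation}\label{oned}
m^l\|e^\varphi f\|+m^{3l/2}\|e^{\varphi+l\eta t/2}f\|\le C\|e^\varphi P_-P_+f\|.
\end{equation}

Let $\psi$ be smooth and real, $\lambda\in\mathbb R$, $g\in C_0^\infty(-\infty,0)$ and $G=e^\psi g$. Expanding the square and integrating the cross term by parts gives
\begin{equation}\label{parts}
\|e^\psi(\partial_t-\lambda)g\|^2=\|G'-(\psi'+\lambda)G\|^2
\ge\int\big((\psi'+\lambda)^2+\psi''\big)|G|^2dt.
\end{equation}
Put $y=m\eta e^{\eta t}\in(0,m/2)$, so that $\varphi'=n/2-m+y$ and $\varphi''=\eta y>0$. We use \eqref{parts} in three ways.

(a) If $\lambda\le2l$, then $\varphi'+\lambda\le-m/4$. Thus
\[
m\|e^\varphi g\|\le4\|e^\varphi(\partial_t-\lambda)g\|.
\]

(b) If $\lambda\in\mathbb Z$, then $|\lambda+n/2-m|\ge1/2$. So $|\varphi'+\lambda|\ge1/4$ where $y\le1/4$, while $\varphi''\ge\eta/4$ where $y\ge1/4$. Thus
\[
\|e^\varphi g\|\le C\|e^\varphi(\partial_t-\lambda)g\|.
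\]

(c) The function $\psi=\varphi+j\eta t/2$ has $\psi''=m\eta^2e^{\eta t}$. Thus, for all $j$ and $\lambda$,
\[
\eta\,m^{1/2}\|e^{\varphi+(j+1)\eta t/2}g\|\le\|e^{\varphi+j\eta t/2}(\partial_t-\lambda)g\|.
\]

Applying (a) to the $l$ factors of $P_-$ gives $m^l\|e^\varphi P_+f\|\le C\|e^\varphi P_-P_+f\|$. Applying (b) to the $l$ factors of $P_+$ gives $\|e^\varphi f\|\le C\|e^\varphi P_+f\|$. Applying (c) to them instead, with $j=0,\dots,l-1$ in turn, gives $m^{l/2}\|e^{\varphi+l\eta t/2}f\|\le C\|e^\varphi P_+f\|$. These three bounds prove \eqref{oned}.
\end{proof}

Derivatives of solutions are controlled by the next lemma. Fix a smooth function $\theta$ with values in $[0,1]$, equal to $0$ on $(0,2/3]$ and to $1$ on $[1,\infty)$. For $0<a<b$ put $\chi_{a,b}(x)=\theta(|x|/a)\theta(b/|x|)$. This function equals $1$ for $a\le|x|\le b$, has compact support in $\{a/2<|x|<2b\}$, and satisfies $|\nabla^i\chi_{a,b}|\le C|x|^{-i}$ for $i\le2l$.

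\begin{lemma}\label{lem:int}
Let $u\in H^{2l}(B_R)$ satisfy \eqref{ineq}, where $R\le1$. Let $0<a<b\le R/2$, $m\ge1$, and $W=w$ or $W=|x|^\epsilon w$. Then
\[
\big\||x|^jW\nabla^ju\big\|_{a,b}\le Cm^j\|Wu\|_{a/2,2b},\qquad 0\le j\le2l.
\]
\end{lemma}

\begin{proof}
All norms and integrals in this proof are over $\{a/2<|x|<2b\}$. Set
\[
h=\chi_{a,b}\,|x|/m,\qquad W_j=h^jW,\qquad S_j=\sum_{i=0}^j\|W_i\nabla^iu\|,
\]
with $W_0=W$. It suffices to show that $S_{2l}\le CS_0$. For $1\le i\le 2l$ we have $|\nabla^i\log W|\le Cm|x|^{-i}$, and hence $|\nabla^iW|\le C(m/|x|)^iW$. Since $|\nabla^i(\chi_{a,b}^j)|\le C|x|^{-i}\chi_{a,b}^{j-i}$ for $i\le j$, the Leibniz rule yields
\begin{equation}\label{Wj}
|\nabla^iW_j|\le CW_{j-i},\qquad 0\le i\le j\le2l.
\end{equation}

By Plancherel's theorem, $\|\nabla^{2l}(W_{2l}u)\|=\|\Delta^l(W_{2l}u)\|$. Expanding both sides and using \eqref{Wj}, we get
\[
\|W_{2l}\nabla^{2l}u\|\le\|W_{2l}\Delta^lu\|+CS_{2l-1}.
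\]
Since $h\le|x|\le1$ and $[3l/2]<2l$, \eqref{ineq} gives $\|W_{2l}\Delta^lu\|\le CS_{2l-1}$. Thus $S_{2l}\le CS_{2l-1}$.

For $0<j<2l$, integrate by parts once and use \eqref{Wj} and $W_j^2=W_{j-1}W_{j+1}$:
\[
\int W_j^2|\nabla^ju|^2dx\le C\int W_{j-1}|\nabla^{j-1}u|
\big(W_j|\nabla^ju|+W_{j+1}|\nabla^{j+1}u|\big)dx.
\]
It follows that $S_j^2\le CS_{j-1}S_{j+1}$. So $S_{j+1}\le CS_j$ implies $S_j\le CS_{j-1}$, with a new constant. Descending from $j=2l-1$ to $j=1$, we obtain $S_{2l}\le CS_0$.
\end{proof}

The two lemmas combine to give the main inequality. From now on, $N(r)=\|u\|_{L^2(B_r)}$.

\begin{lemma}\label{lem:main}
There are $R_*\in(0,1/64]$ and $m_0\ge2$, depending only on $n,l,\epsilon,K_0$, with the following property. Let $u\in H^{2l}(B_R)$ satisfy \eqref{ineq}, where $R\le R_*$. Then
\begin{equation}\label{main}
w(\rho)N(\rho)\le w(r/16)N(r)+w(R/16)N(R)
\end{equation}
for all $0<r\le\rho\le R/16$ and all $m\in M:=\{m_0,m_0+1,m_0+2,\dots\}$.
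\end{lemma}

\begin{proof}
We choose $m_0$ among the values allowed in Lemma~\ref{lem:car}. Put $\chi=\chi_{r/2,R/4}$ and
\begin{align*}
I&=m^l\|wu\|_{r/8,R}+m^{3l/2}\big\||x|^{\epsilon/2}wu\big\|_{r/8,R},\\
E&=\|wu\|_{r/8,r}+\|wu\|_{R/8,R}.
\end{align*}
Both are finite. Write $u=\chi u+(1-\chi)u$ and apply Lemma~\ref{lem:car} to $\chi u$. This gives
\[
I\le C\big\||x|^{2l}w\Delta^lu\big\|_{r/4,R/2}
+C\big\||x|^{2l}w[\Delta^l,\chi]u\big\|+2m^{2l}E.
\]
By \eqref{ineq} and Lemma~\ref{lem:int}, the first term on the right is at most
\[
Cm^{l-1}\|wu\|_{r/8,R}+Cm^{3l/2}\big\||x|^\epsilon wu\big\|_{r/8,R}
\le C(m^{-1}+R^{\epsilon/2})I.
\]
The function $|x|^{2l}[\Delta^l,\chi]u$ is bounded by $C\sum_{j<2l}|x|^j|\nabla^ju|$, and it vanishes outside the annuli $r/4<|x|<r/2$ and $R/4<|x|<R/2$. By Lemma~\ref{lem:int} on these annuli, the second term is at most $Cm^{2l}E$. Hence
\[
I\le C(m^{-1}+R^{\epsilon/2})I+Cm^{2l}E.
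\]

Take $m_0$ large and $R_*$ small, so that $C(m_0^{-1}+R_*^{\epsilon/2})\le1/2$. Then $\|wu\|_{r/8,R}\le Cm^lE$. As $w$ is decreasing,
\[
w(\rho)N(\rho)\le w(r)N(r)+\|wu\|_{r,\rho}
\le Cm^l\big(w(r/8)N(r)+w(R/8)N(R)\big).
\]
Increase $m_0$ so that $Cm^l\le2^{m/2}$ for $m\ge m_0$. Since $2^{m/2}w(s/8)\le w(s/16)$ for $0<s\le1$ by \eqref{ratio}, we obtain \eqref{main}.
\end{proof}

Dividing \eqref{main} by $w(\rho)$ and using \eqref{ratio}, we find
\begin{equation}\label{add}
N(\rho)\le(16\rho/r)^mN(r)+(16\rho/R)^{m/2}N(R),\qquad m\in M.
\end{equation}
Letting $m\to\infty$ with $\rho<R/16$ shows that, under the hypotheses of Lemma~\ref{lem:main},
\begin{equation}\label{ucp}
u=0\ \text{near }0\quad\Longrightarrow\quad u=0\ \text{in }B_{R/16}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $\kappa=R_*/\max\{R_0',1\}$, $\tilde R_0=\kappa e^{-8m_0}$ and $R=\kappa r_3$. Then $R\le\min\{R_*,r_3\}$, $16r_2/R\le e^{-8}$ and $16r_2/r_1\le e^{2/\tau}$. So \eqref{add} gives
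\[
N(r_2)\le e^{2m/\tau}N(r_1)+e^{-4m}N(r_3),\qquad m\in M.
\]
If $N(r_1)=0$, then $N(r_2)=0$ and we are done. Otherwise normalize $N(r_3)=1$ and write $N(r_1)^\tau=e^{-4\mu}$ with $\mu\ge0$. If $\mu<m_0$, then $N(r_2)\le1\le e^{4m_0}e^{-4\mu}$. If $\mu\ge m_0$, choose $m\in M$ with $\mu-1<m\le\mu$. Since $\tau<1/2$,
\[
N(r_2)\le e^{-2\mu/\tau}+e^{4-4\mu}\le(1+e^4)e^{-4\mu}.
\]
In both cases $N(r_2)\le e^{4m_0}N(r_1)^\tau$. Squaring and using $e^{8m_0}<r_3/r_2$ gives \eqref{three}.
\end{proof}

\section{The doubling inequality and the order of vanishing}\label{sec3}

\begin{proof}[Proof of Theorems~\ref{thm2} and \ref{thm3}]
We first check that $N(R_2^4)>0$. Suppose not. Then the open set $Z$ of points near which $u$ vanishes contains $0$. Let $y\in\Omega\cap\overline Z$, $y\ne0$. The coefficients in \eqref{ineq} are bounded near $y$, and all the powers of $|x|$ in \eqref{ineq} are negative. Hence there are $K$ and $\delta\in(0,1)$ such that, for all $z$ close to $y$, the translate $u(z+\cdot)$ lies in $H^{2l}(B_\delta)$ and satisfies \eqref{ineq} there with $K$ in place of $K_0$. If also $z\in Z$, then \eqref{ucp} shows that $u$ vanishes in a ball about $z$ whose radius does not depend on $z$. Taking $z$ close enough to $y$ gives $y\in Z$. So $Z$ is closed in $\Omega$, and $Z=\Omega$ by connectedness. This contradicts $u\not\equiv0$.

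Thus $1\le Q<\infty$. Let $m$ be the least element of $M$ with $2^m\ge2Q$, and put $m_1=2m$. Then
\[
m\le\max\{m_0,2+\log_2Q\}\le m_0+\log_2Q.
\]
Let $R=R_2^2\le R_*$ and $0<r\le R_3=R/64$. We have $N(R)\le QN(R/64)$ because $R_2^4\le R/64$, and $2^mw(R/16)\le w(R/64)$ by \eqref{ratio}. Together with \eqref{main} for $\rho=R/64$, these give
\[
2w(R/16)N(R)\le w(R/64)N(R/64)\le w(r/16)N(r)+w(R/16)N(R).
\]
Therefore
\begin{equation}\label{dom}
w(R/16)N(R)\le w(r/16)N(r).
\end{equation}
By \eqref{ratio} this implies $N(r)\ge(r/R)^mN(R)$, and squaring gives \eqref{order}.

Finally, take $\rho=2r$ in \eqref{main} and bound its last term by \eqref{dom}:
\[
N(2r)\le2\,\frac{w(r/16)}{w(2r)}\,N(r)\le2\cdot32^mN(r).
\]
Squaring gives \eqref{double}.
\end{proof}

\end{document}
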